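# Optimal finite-time comparison of MCMC variances for diffusions, with an application to simulated tempering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roberts and Rosenthal showed that increasing the diffusion coefficient of a one-dimensional Langevin diffusion reduces the asymptotic variance of every functional. We find the optimal form of this comparison for finite runs. For stationary reversible Markov processes with ordered Dirichlet forms, the faster process can have the larger variance, but by a factor of at most $1.139\ldots$, and it is never worse if it is run $3/2$ times as long. These constants are sharp already in dimension one. We also characterise, up to closure, all pairs of autocovariance functions that ordered one-dimensional diffusions can produce. Without reversibility, $3/2$ fails and $\sqrt3$ suffices. As an application, we prove optimality of the 0.234 rule for simulated tempering among all temperature ladders, without a product assumption.

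## 1. Introduction

An MCMC algorithm estimates an expectation $\pi(f)$ by averaging $f$ along a Markov process with stationary law $\pi$. Two algorithms are usually compared through the asymptotic variances of these averages. The basic tool is the theorem of Peskun [12] and Tierney [17]: a reversible chain which dominates another off the diagonal has the smaller asymptotic variance for every $f\in L^2(\pi)$. Necessary and sufficient conditions for this conclusion are discussed in [11, 15].

Roberts and Rosenthal [14, Theorem 1] obtained the analogue for one-dimensional Langevin diffusions with coefficients $\sigma_1\ge\sigma_2$, assuming that $\pi$ is log-Lipschitz with exponentially bounded tails. Rey-Bellet and Spiliopoulos [13] treated general reversible and irreversible perturbations of a generator with a spectral gap. Huang, Mao and Wang [7] removed the tail conditions, covered reversible diffusions in every dimension, and handled irreversible drifts under a sector condition and a Poincaré inequality. Andrieu and Livingstone [2] ordered the discounted variances of a large class of nonreversible samplers.

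These results concern infinite or discounted runs, whereas an actual run has a fixed finite length. Standard resolvent estimates [10] compare finite runs up to a constant factor, and Xu [18] bounds finite-time variances in the worst case over $f$. They leave open whether the ordering holds for a given $f$ at a given time and, if not, what the best substitute is.

In this paper we settle these questions for reversible processes (Section 2). Theorem 1 gives the optimal constant for every pair of run lengths, with no regularity, tail or ergodicity assumption. Theorem 2 is a converse: the ordering $\sigma_1\ge\sigma_2$ constrains the two autocovariance functions only through their Laplace transforms. This identifies all weighted averages for which the ordering is exact (Corollary 3). Theorem 4 treats nonreversible processes, for which the constants turn out to be different. (Theorem 2 has an abstract precedent in Ameur's solution of the Calderón problem for Hilbert couples [1], which also uses polynomials that are nonnegative on a half-line. The operators there need not be Markov generators. Here we must realise both operators as diffusions with the same prescribed stationary density.)

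We then turn to simulated tempering (Section 3). For product targets, acceptance rate 0.234 maximises the squared jumping distance [3] and the speed of a limiting diffusion [14]. We prove variance optimality for the chains themselves, allowing non-product targets and arbitrary competing ladders (Theorem 11).

## 2. Comparison of diffusions

Let $X^1,X^2$ be stationary Markov processes with the same stationary law $\pi$ and strongly continuous semigroups $e^{-tA_i}$ on $L^2(\pi)$. For $f\in L^2(\pi)$, put $\bar f=f-\pi(f)$ and
$$
W_i(f,T)=\operatorname{Var}\Big(\frac1T\int_0^Tf(X^i_t)\,dt\Big).
$$
If $X^i$ is reversible, its autocovariance at lag $t$ is $\int e^{-\lambda t}\mu_i(d\lambda)$, where $\mu_i$ is the spectral measure of $\bar f$ for $A_i$. Hence
$$
W_i(f,T)=\int\varphi(T\lambda)\,\mu_i(d\lambda),\qquad \varphi(x)=\frac{2(x-1+e^{-x})}{x^2},\quad\varphi(0)=1 .
$$
In this case $TW_i(f,T)$ increases with $T$ to the asymptotic variance $V_i(f)\in[0,\infty]$.

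We always assume that $X^2$ is reversible, with Dirichlet form $\mathcal E_2(u)=\|A_2^{1/2}u\|^2$ and form domain $\mathcal F_2$. We call $X^1$ *faster* than $X^2$ if
$$
D(A_1)\subset\mathcal F_2\quad\text{and}\quad\langle A_1u,u\rangle\ge\mathcal E_2(u)\ \text{ for all }u\in D(A_1).\tag{1}
$$

The main example is a pair of nonexplosive diffusions on $\mathbf R^n$ with generators
$$
\frac1{2\pi}\operatorname{div}(\pi a_1\nabla u)+b\cdot\nabla u\qquad\text{and}\qquad\frac1{2\pi}\operatorname{div}(\pi a_2\nabla u).\tag{2}
$$
Here $\pi>0$, the coefficients are $C^1$, $\operatorname{div}(\pi b)=0$, and $a_1\ge a_2>0$ as symmetric matrices. To check (1), let $u\in D(A_1)$ and $g=u+A_1u$. Let $u_k$ be the 1-resolvent of $g$ for $X^1$ killed on leaving the ball of radius $k$. Testing its Dirichlet problem against $u_k$ gives $\|u_k\|^2+\mathcal E_2(u_k)\le\langle g,u_k\rangle$. Nonexplosion gives $u_k\to u$ in $L^2(\pi)$, and (1) follows by lower semicontinuity of $\mathcal E_2$.

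The diffusions of [14] correspond to $n=1$, $a_i=\sigma_i^2$ and $b=0$, on the line or on a compact interval with reflection. Fix any compact interval $J$ and any positive $C^1$ density $\pi$ on it. By a *Langevin pair on $J$* we mean two such reflected diffusions with $C^1$ coefficients $\sigma_1\ge\sigma_2>0$. Their Dirichlet forms are $\frac12\int\sigma_i^2(u')^2\,d\pi$ on $H^1(J)$, so they satisfy (1), as well as all the assumptions of [14].

For $c>0$, define
$$
K(c)=\sup_{x\ge0}\,(1+cx/2)\,\varphi(x).
$$
Our main result is as follows.

**Theorem 1.** *Suppose that $X^1$ is reversible and faster than $X^2$. Then for all $f\in L^2(\pi)$ and $T,c>0$,*
$$
W_1(f,T)\le K(c)\,W_2(f,cT).\tag{3}
$$
*This remains true if $W_2(f,cT)$ is replaced by $\operatorname{Var}\int f(X^2_t)\,w(dt)$, for any finite signed measure $w$ of total mass one on $[0,cT]$.*

*For every $c$ and $T$, the constant in (3) is the smallest possible, even among Langevin pairs on $J$ and smooth $f$. Moreover, $K(c)=1$ if and only if $c\le2/3$, and $K(c)=c$ if and only if $c\ge2$.*

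Numerically, $K(1)=1.139\ldots$, with the supremum attained near $x=2.69$. Three special cases, each with its best constant, are
$$
W_1(f,\tfrac32T)\le W_2(f,T),\qquad W_1(f,T)\le K(1)\,W_2(f,T),\qquad TW_1(f,T)\le 2T\,W_2(f,2T).
$$
Letting $T\to\infty$ in the third gives $V_1(f)\le V_2(f)$, which is the theorem of [14]. The sharpness of the second shows that the same ordering is false at every finite time.

The next result describes everything that $\sigma_1\ge\sigma_2$ says about the autocovariances of a general functional.

**Theorem 2.** *Let $\mu_1,\mu_2$ be finite measures on $[0,\infty)$ with equal mass. The following are equivalent.*

(i) *For all $s>0$, $\displaystyle\int\frac{\mu_1(d\lambda)}{s+\lambda}\le\int\frac{\mu_2(d\lambda)}{s+\lambda}$.*

(ii) *There is a sequence of Langevin pairs on $J$ and smooth functions whose pairs of spectral measures converge weakly to $(\mu_1,\mu_2)$.*

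**Corollary 3.** *Let $\xi,\xi'$ be independent with common law $w$ on $[0,\infty)$. The following are equivalent.*

(a) *$\operatorname{Var}\int f(X^1_t)\,w(dt)\le\operatorname{Var}\int f(X^2_t)\,w(dt)$ for all Langevin pairs on $J$ and all $f\in L^2(\pi)$.*

(b) *The same inequality holds whenever $X^1$, reversible or not, is faster than $X^2$.*

(c) *The law of $|\xi-\xi'|$ is a mixture of exponential laws and the point mass at $0$.*

Thus exponential weights preserve the ordering, but no $w$ of bounded support does, apart from a point mass.

Finally, we drop the reversibility of $X^1$. Let $\tilde K(c)=\sup_{x>0}(1+c^2x^2)\sin^2x/x^2$.

**Theorem 4.** *If $X^1$ is faster than $X^2$, then for all $f\in L^2(\pi)$ and $T,c>0$,*
$$
W_1(f,T)\le\min\{\tilde K(c),\,1+c\}\;W_2(f,cT).
$$
*In particular, $W_1(f,\sqrt3\,T)\le W_2(f,T)$. Here $\sqrt3$ cannot be replaced by $3/2$, even for Ornstein–Uhlenbeck processes on $\mathbf R^5$ and linear $f$.*

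Numerically, $\tilde K(1)\approx1.478$. Letting $c\to\infty$ gives $TW_1(f,T)\le V_2(f)$, which contains the asymptotic comparisons for irreversible drifts in [5, 7, 13].

### 2.1. Proof of Theorem 1

For $\gamma>0$, let $R_i(\gamma)=\langle\bar f,(1+\gamma A_i)^{-1}\bar f\rangle$. Completing the square gives
$$
R_2(\gamma)=\sup_{u\in\mathcal F_2}\big\{2\langle\bar f,u\rangle-\|u\|^2-\gamma\mathcal E_2(u)\big\}.\tag{4}
$$
The first lemma is the familiar variational step in Peskun's theorem; see [4, 2].

**Lemma 5.** *If $X^1$ is faster than $X^2$, then $R_1(\gamma)\le R_2(\gamma)$.*

*Proof.* Let $u=(1+\gamma A_1)^{-1}\bar f$. By (1), $R_1(\gamma)=\langle\bar f,u\rangle\ge\|u\|^2+\gamma\mathcal E_2(u)$. So the expression in (4) is at least $R_1(\gamma)$ at this $u$. ∎

The second is Grenander's calculation [6] of the best linear estimator of the mean of an Ornstein–Uhlenbeck process.

**Lemma 6.** *If $w$ is a finite signed measure of total mass one on $[0,T]$, then $\operatorname{Var}\int f(X_t^2)\,w(dt)\ge R_2(T/2)$.*

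*Proof.* Fix $\lambda\ge0$ and let $\eta=\frac12(\delta_0+\delta_T+\lambda\,dt)$ on $[0,T]$. This measure has mass $1+\lambda T/2$, and $\int e^{-\lambda|t-s|}\eta(ds)=1$ for all $t\in[0,T]$. The Cauchy–Schwarz inequality for the positive semidefinite kernel $e^{-\lambda|t-s|}$ gives
$$
1\le(1+\lambda T/2)\iint e^{-\lambda|t-s|}\,w(dt)\,w(ds).
$$
Divide by $1+\lambda T/2$ and integrate against $\mu_2$. ∎

By the definition of $K$ and these two lemmas,
$$
W_1(f,T)\le K(c)R_1(cT/2)\le K(c)R_2(cT/2)\le K(c)W_2(f,cT),\tag{5}
$$
and likewise for weighted averages of $X^2$.

Next we evaluate $K$. The inequality $\varphi(x)\le1/(1+x/3)$ says that $x^2-4x+6-(2x+6)e^{-x}\ge0$. This function and its derivative vanish at $0$, and its second derivative is $2-2(1+x)e^{-x}\ge0$. Since also $\varphi'(0)=-1/3$, we have $K(c)=1$ exactly when $c\le2/3$.

The inequality $\varphi(x)\le2/(1+x)$ reduces to $(1+x)e^{-x}\le1$. It gives $K(c)\le c$ for $c\ge2$. As $x\to\infty$,
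$$
(1+cx/2)\varphi(x)=c+(2-c)/x+O(x^{-2}),
$$
so $K(c)=c$ exactly when $c\ge2$.

For sharpness, we show that the last two steps of (5) can lose arbitrarily little.

**Lemma 7.** *Let $S$ be a real positive definite matrix, $g$ a vector, and $c>0$. Put $S_N=S\oplus N^3$ and $g_N=(g,N)$. There are matrices $0\le B_N\le S_N$ such that*
$$
\limsup_{N\to\infty}\,g_N^\top\varphi(cB_N)\,g_N\le g^\top(1+cS/2)^{-1}g .
$$

*Proof.* Put $\gamma=c/2$, $g_0=(1+\gamma S)^{-1}g$ and $\zeta=(\gamma Sg_0,N)$, so that $g_N=(g_0,0)+\zeta$. Let
$$
\theta_N=\zeta^\top S_N^{-1}\zeta=\gamma^2g_0^\top Sg_0+1/N,\qquad B_N=\zeta\zeta^\top/\theta_N .
$$
Then $B_N\le S_N$ by Cauchy–Schwarz. The component of $g_N$ in the kernel of $B_N$ has length at most $|g_0|$. The other component has length at most $|\zeta|+|g_0|$ and eigenvalue $|\zeta|^2/\theta_N$. Since $\varphi(cx)\le1/(\gamma x)$,
$$
g_N^\top\varphi(cB_N)g_N\le|g_0|^2+\frac{\theta_N}{\gamma}\Big(1+\frac{|g_0|}{|\zeta|}\Big)^2\longrightarrow|g_0|^2+\gamma g_0^\top Sg_0=g^\top g_0 .\qquad∎
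$$

Suppose that (3) holds with a constant $K'$ for all Langevin pairs on $J$ and smooth $f$. By rescaling time, we may take $T=1$. Apply Lemma 7 with $S$ a number $x>0$ and $g=1$. Since $B_N\le S_N$, the spectral measures of $g_N$ for $S_N$ and $B_N$ satisfy condition (i) of Theorem 2. That theorem, proved next, then gives
$$
\varphi(x)\le g_N^\top\varphi(S_N)g_N\le K'\,g_N^\top\varphi(cB_N)g_N .
$$
Letting $N\to\infty$ yields $(1+cx/2)\varphi(x)\le K'$. Hence $K'\ge K(c)$, which completes the proof of Theorem 1.

### 2.2. Proof of Theorem 2 and Corollary 3

Lemma 5 shows that (ii) implies (i). For the converse, we pass through birth–death chains.

A birth–death chain on $\{0,\dots,k\}$ is specified by a positive probability vector of *masses* and by *conductances* $\kappa_1,\dots,\kappa_k\ge0$. Its Dirichlet form is $\sum_j\kappa_j(u_j-u_{j-1})^2$. As for diffusions, we write $A$ for minus its generator.

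For $x\in J$, let $e_x$ be the centred indicator of $\{y\in J:y\le x\}$. For a finite measure $r$ on $J$, define an operator on the centred functions in $L^2(\pi)$ by
$$
G_rf=\int\langle f,e_x\rangle\,e_x\;r(dx).
$$

**Lemma 8.**

(a) *If $r(dx)=2\,dx/(\sigma^2(x)\pi(x))$, then $G_r=A^{-1}$ for the reflected diffusion with coefficient $\sigma$.*

(b) *Let $r=\sum_{j=1}^kr_j\delta_{x_j}$, with $r_j>0$ and interior points $x_1<\dots<x_k$. On centred functions which are constant on the $k+1$ resulting cells, $G_r=A^{-1}$ for the chain whose masses are the $\pi$-measures of the cells and whose conductances are $1/r_j$.*

(c) *Suppose that $r_n\to r$ weakly and $f_n\to f$ in $L^2(\pi)$. Then $G_{r_n}\to G_r$ in norm, and the spectral measure of $\bar f_n$ for $G_{r_n}$ converges weakly to that of $\bar f$ for $G_r$. If the limit has no atom at $0$, the images under $\tau\mapsto1/\tau$ also converge.*

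*Proof.* Let $f$ be centred, $F(x)=\langle f,e_x\rangle$ and $u=G_rf$. Then $du=-F\,dr$, and $F$ vanishes at both endpoints. In case (a),
$$
\tfrac12\int\sigma^2u'v'\,d\pi=-\int Fv'\,dx=\langle f,v\rangle\qquad\text{for all }v\in H^1(J).
$$
Case (b) follows in the same way by summation by parts. In (c), norm convergence holds because $x\mapsto e_x\otimes e_x$ is norm continuous on the compact set $J$. The remaining claims follow by polynomial approximation and the continuous mapping theorem. ∎

Consider two birth–death chains with the same masses and conductances $\kappa^{(1)}\ge\kappa^{(2)}$, together with a centred function. Let $\mathcal B$ be the weak closure of the set of pairs of spectral measures arising in this way.

*Every pair in $\mathcal B$ satisfies (ii).* By continuity, it suffices to treat chains with positive conductances. Represent them as in Lemma 8(b), by atomic measures $r^{(1)}\le r^{(2)}$. Smooth both measures with the same narrow kernel, and add the same small multiple of Lebesgue measure. By Lemma 8(a), the result is a Langevin pair on $J$. Now approximate the step function by smooth functions and apply Lemma 8(c).

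*The set $\mathcal B$ is a convex cone.* Scalar multiples come from rescaling the function. To add two pairs, place the chains end to end and join them by an edge of conductance zero. Then halve all masses and conductances and multiply the function by $\sqrt2$.

It remains to prove that (i) implies $(\mu_1,\mu_2)\in\mathcal B$. We work in the variable $\tau=1/\lambda$. For a finitely supported signed measure $\nu$ on $(0,\infty)$, let
$$
\hat\nu(z)=\int\frac{\nu(d\tau)}{z+\tau}.
$$
Call $\nu$ *realisable* if the images of $\nu^+$ and $\nu^-$ under $\tau\mapsto1/\tau$ form a pair in $\mathcal B$.

**Lemma 9.** *Suppose that $\hat\nu(z)=q(z)^2/\prod_{j=1}^{2k}(z+\tau_j)$, where $0<\tau_1<\dots<\tau_{2k}$ and $q$ is a real polynomial of degree less than $k$. Then $\nu$ is realisable.*

*Proof.* Let $Q_1$ and $Q_2$ be the products of $z+\tau_j$ over odd and even $j$ respectively. Let $D=\operatorname{diag}(\tau_1,\tau_3,\dots,\tau_{2k-1})$. The zeros of $Q_1$ and $Q_2$ interlace, so all residues of $Q_2/Q_1$ are positive. By partial fractions, there are a vector $v$ with positive entries and a real vector $g$ such that
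$$
1+v^\top(z+D)^{-1}v=Q_2/Q_1,\qquad v^\top(z+D)^{-1}g=q/Q_1 .
$$
The first identity gives $\det(z+D+vv^\top)=Q_2$. The Sherman–Morrison formula gives
$$
g^\top(z+D)^{-1}g-g^\top(z+D+vv^\top)^{-1}g=\frac{q^2}{Q_1Q_2}=\hat\nu(z).
$$
The two matrices have disjoint spectra. So $\nu^+$ and $\nu^-$ are the spectral measures of $g$ for $D$ and $D+vv^\top$.

We now realise these matrices by chains, using the classical correspondence of Stieltjes and of Karlin and McGregor [8]. Let $\rho$ be the probability measure with mass $1/2$ at $0$ and mass $v_j^2/(2|v|^2)$ at $1/\tau_{2j-1}$. Let $p_0=1,p_1,\dots,p_k$ be its orthonormal polynomials. Their zeros are positive, so we may take $p_j(0)>0$, and then their leading coefficients alternate in sign.

In this basis, multiplication by $\lambda$ is a symmetric tridiagonal matrix $H$ with $H_{j-1,j}<0$. It annihilates the unit vector $h=(p_j(0)/\sqrt2)_j$, which represents $\sqrt2\,\mathbf 1_{\{0\}}$. Take the chain with masses $h_j^2$ and conductances $-h_{j-1}h_jH_{j-1,j}$. Since $Hh=0$, the unitary map $u\mapsto\sum_ju_jh_jp_j$ carries its operator $A$ to multiplication by $\lambda$.

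This map sends constants to multiples of $\mathbf 1_{\{0\}}$, and sends the indicator of state $0$ to the constant $1/\sqrt2$. The centred indicator $e$ of state $0$ is therefore sent to $\mathbf 1_{\{\lambda>0\}}/\sqrt2$. Hence, on centred functions, $(A^{-1},e)$ is unitarily equivalent to $(D,\,v/(2|v|))$.

For the second chain, increase $1/\kappa_1$ by $4|v|^2$ and leave everything else unchanged. By Lemma 8(b), this changes $D$ to $D+vv^\top$. The centred function corresponding to $g$ has the required spectral measures. ∎

**Lemma 10.** *If $\nu$ has total mass zero and $\hat\nu\ge0$ on $(0,\infty)$, then $\nu$ is realisable.*

*Proof.* Let $\mathcal K$ be the set of signed measures which satisfy these two conditions and whose atoms are atoms of $\nu$ with the same sign. It is a finite-dimensional closed convex cone with a compact base, so $\nu$ is a finite sum of elements of extreme rays. Positive and negative parts are additive on $\mathcal K$, and $\mathcal B$ is a convex cone. We may therefore assume that $\nu$ spans an extreme ray.

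Write $\hat\nu=P/Q$, where $Q=\prod_{j=1}^n(z+\tau_j)$ runs over the support of $\nu$. Then $\deg P\le n-2$ and $P\ge0$ on $[0,\infty)$. Factorising $P$ shows that it is a sum of polynomials of the forms $q^2$ and $zq^2$.

Let $P_0$ be a nonzero summand. Then $0\le P_0\le P$ on $[0,\infty)$, so $\deg P_0\le n-2$. For small $\varepsilon>0$, the functions $(P\pm\varepsilon P_0)/Q$ are nonnegative on $(0,\infty)$, and their residues have the same signs as those of $P/Q$. Both are therefore transforms of members of $\mathcal K$. Extremality forces $P$ itself to have the form $q^2$ or $zq^2$.

If $P=zq^2$, multiply $\hat\nu$ by $z/(z+\varepsilon)$, which makes the numerator a square. If the number of factors in the denominator is then odd, multiply by $N/(z+N)$. Each operation keeps the degree of the numerator at least two below that of the denominator, so Lemma 9 applies to the result.

As $N\to\infty$ and $\varepsilon\to0$, the weights at the original atoms converge to those of $\nu$. The weight at a new atom tends to zero, because the total mass stays zero. Since $\mathcal B$ is closed, $\nu$ is realisable. ∎

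Now assume (i). For $0<\varepsilon<1$, push both measures forward by $\lambda\mapsto\lambda_\varepsilon=(\lambda+\varepsilon)/(1+\varepsilon\lambda)$. This preserves (i), since the masses are equal and
$$
\frac1{s+\lambda_\varepsilon}=\frac{\varepsilon}{1+s\varepsilon}+\frac{1-\varepsilon^2}{(1+s\varepsilon)^2}\cdot\frac1{s_\varepsilon+\lambda}.
$$
The new measures are supported in $[\varepsilon,1/\varepsilon]$. Rounding the first upwards and the second downwards to a fine grid also preserves (i). As $\mathcal B$ is closed, we may thus assume that both measures have finite support in $(0,\infty)$.

Their common part $\mu_1\wedge\mu_2$ is a sum of atoms, each of which is realised by two identical two-state chains. Let $\nu$ be the image of $\mu_1-\mu_2$ under $\lambda\mapsto1/\lambda$. With $z=1/s$, we have
$$
\frac1{s+1/\tau}=z-\frac{z^2}{z+\tau},
$$
so (i) says that $\hat\nu\ge0$ on $(0,\infty)$. Lemma 10 completes the proof of Theorem 2.

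*Proof of Corollary 3.* The variance in question is $\mathbf E\,C_i(|\xi-\xi'|)$, where $C_i$ is the autocovariance function. An exponential lag of rate $s$ gives $R_i(1/s)$, and $C_1(0)=C_2(0)$. So (c) implies (b) by Lemma 5, and (b) clearly implies (a).

Assume (a), and let $\varphi_w(\lambda)=\mathbf Ee^{-\lambda|\xi-\xi'|}$. By Theorem 2, $\varphi_w(S)\le\varphi_w(B)$ for all matrices $0\le B\le S$. Loewner's theorem [16] states that a continuous function on $[0,\infty)$ which vanishes at $0$ and is monotone on matrices of every size has the form
$$
\alpha\lambda+\int_{(0,\infty)}\frac{\lambda}{s+\lambda}\,\eta(ds),\qquad\alpha\ge0,\ \eta\ge0 .
$$
Apply this to $1-\varphi_w$. Since $1-\varphi_w\le1$, we get $\alpha=0$, and $\eta$ has mass at most one. Uniqueness of Laplace transforms gives (c). ∎

### 2.3. Proof of Theorem 4

By Bochner's theorem, the autocovariance of $f(X^1_t)$ is $\int\cos(\omega t)\,m(d\omega)$ for a finite measure $m$. Writing $x=\omega T/2$, we have
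$$
W_1(f,T)=\int\frac{\sin^2x}{x^2}\,m(d\omega),\qquad R_1(cT/2)=\int\frac{m(d\omega)}{1+c^2x^2}.
$$
So $W_1(f,T)\le\tilde K(c)R_1(cT/2)$, and Lemmas 5 and 6 give the first bound.

To see that $\tilde K(1/\sqrt3)=1$, we need $\sin^{-2}x-x^{-2}\ge1/3$. This is immediate for $|x|\ge\pi$. For $|x|<\pi$, the left side equals $\sum_{k\ne0}(x-k\pi)^{-2}$, which is even, convex, and equal to $1/3$ at zero.

The second bound uses a standard $H_{-1}$ estimate (compare [10, Chapter 2]). Put $\gamma=cT/2$, $f_0=(1+\gamma A_2)^{-1}\bar f$ and $f_1=\gamma A_2f_0$. Then
$$
\bar f=f_0+f_1,\qquad R_2(\gamma)=\|f_0\|^2+\gamma\mathcal E_2(f_0).
$$
The function $u_t=\int_0^te^{-sA_1}f_1\,ds$ lies in $D(A_1)$ and solves $\dot u_t+A_1u_t=f_1$. Thus
$$
U:=\tfrac12T^2W_1(f_1,T)=\int_0^T\langle f_1,u_t\rangle\,dt\ge\tfrac12\|u_T\|^2+\int_0^T\mathcal E_2(u_t)\,dt .
$$
Also $\langle f_1,u_t\rangle\le\gamma\,\mathcal E_2(f_0)^{1/2}\mathcal E_2(u_t)^{1/2}$, so $U\le\gamma\,(T\mathcal E_2(f_0)U)^{1/2}$. This says that $W_1(f_1,T)\le c\gamma\mathcal E_2(f_0)$. Since $W_1(f_0,T)\le\|f_0\|^2$, the Minkowski and Cauchy–Schwarz inequalities give $W_1(f,T)\le(1+c)R_2(\gamma)$. Now apply Lemma 6.

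It remains to show that $3/2$ fails. We first find a matrix $M$, with positive definite Hermitian part $S$, and a vector $g$ such that
$$
\operatorname{Re}\,g^*\varphi(M)g>g^*(1+S/3)^{-1}g.\tag{6}
$$
Let $\omega=3\pi$, $\psi=3(1-\varphi(i\omega))/(i\omega)$ and $\alpha=6(1-\bar\psi)$. For small $t>0$, take
$$
M=\begin{pmatrix}t^4&\alpha t^3\\0&i\omega+|\alpha|^2t^2\end{pmatrix},\qquad g=\begin{pmatrix}1\\t^3\end{pmatrix}.
$$
Then $\det S=\frac34|\alpha|^2t^6>0$, so $S$ is positive definite. The off-diagonal entry of $\varphi(M)$ is $\alpha t^3$ times the divided difference of $\varphi$ at the two eigenvalues. Using this, and a Schur complement for the inverse, we find
$$
\begin{aligned}
\operatorname{Re}\,g^*\varphi(M)g&=1-t^4/3+t^6\operatorname{Re}\big[\varphi(i\omega)-\alpha\psi/3\big]+O(t^8),\\
g^*(1+S/3)^{-1}g&=1-t^4/3+t^6\,|1-\alpha/6|^2+O(t^8).
\end{aligned}
$$
Now $\varphi(i\omega)=4/\omega^2-2i/\omega$ and $\psi=6/\omega^2-(3i/\omega)(1-4/\omega^2)$. So the coefficients of $t^6$ differ by
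$$
\operatorname{Re}\varphi(i\omega)+|\psi|^2-2\operatorname{Re}\psi=\omega^{-2}\big(1-36\omega^{-2}+144\omega^{-4}\big)>0,
$$
and (6) holds for small $t$.

Identify $\mathbf C^2$ with $\mathbf R^4$, and let $M_N=M\oplus N^3$. By (6) and Lemma 7, for large $N$ there is a matrix $0\le B\le S_N$ with
$$
g_N^\top\varphi(M_N)g_N>g_N^\top\varphi(2B/3)g_N .
$$
Moving $B$ slightly towards $S_N$ makes it positive definite. In (2), let $\pi$ be the standard Gaussian density on $\mathbf R^5$, and take $a_1=2S_N$, $a_2=2B$ and $b(x)=(S_N-M_N^\top)x$. The matrix defining $b$ is antisymmetric, so $\operatorname{div}(\pi b)=0$. On linear functions, $A_1$ and $A_2$ act as $M_N$ and $B$. Hence $f(x)=g_N\cdot x$ satisfies $W_1(f,1)>W_2(f,2/3)$, which completes the proof.

## 3. Simulated tempering

For each $d$, let $f_d$ be a positive target density on some measure space. Put $\Lambda_d(\beta)=\log\int f_d^\beta$ and $f_{d,\beta}=f_d^\beta e^{-\Lambda_d(\beta)}$, and fix $J=[\chi,1]$ with $0<\chi<1$. We assume:

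**(T)** On an open interval containing $J$, the functions $\Lambda_d$ are finite and $\Lambda_d''/d$ converges uniformly to a positive $C^1$ function $I$.

For the product targets of [3, 14], $\Lambda_d''/d$ does not depend on $d$.

A *tempering algorithm* consists of a finite set $E_d\subset J$, probability weights $m_d$ on $E_d$, a proposal kernel $Q_d$ on $E_d$, and an $f_{d,\beta}$-reversible update of $x$ for each $\beta$. One iteration updates $x$, makes a Metropolis–Hastings move of $\beta$ with proposal $Q_d$ and target $m_d(\beta)f_{d,\beta}(x)$, and updates $x$ again. The resulting kernel $P_d$ is reversible. For a function $h$ of $\beta$, let $W_d(h,n)$ be the stationary variance of its average over $n$ iterations, and let $V_d(h)=\lim_n nW_d(h,n)$.

With $\Phi$ the standard normal distribution function, put
$$
\sigma_*^2(\beta)=\max_{\ell>0}\;2\ell^2\,\Phi\big(-\ell\sqrt{I(\beta)}/2\big).
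$$
The maximiser is $\ell_*(\beta)\approx2.38/\sqrt{I(\beta)}$, at which $2\Phi\approx0.234$ [3]. Fix a positive $C^1$ density $\pi$ on $J$. A subscript $*$ will refer to the reflected Langevin diffusion with density $\pi$ and coefficient $\sigma_*$.

The *0.234 algorithm* is defined as follows. Put $\beta_0=1$ and $\beta_{i+1}=\beta_i-\ell_*(\beta_i)/\sqrt d$. Use the levels $\beta_0,\dots,\beta_k$, where $k$ is the last index with $\beta_{k+1}\ge\chi$. Give $\beta_i$ the $\pi$-measure of the cell $(\beta_{i+1},\beta_i]$ as its weight, with $[\chi,\beta_k]$ as the last cell. Propose each neighbouring level with probability $1/2$. As in [14], update $x$ by an exact draw from $f_{d,\beta}$.

**Theorem 11.** *Assume (T), let $h$ be continuous on $J$, and let $T,c>0$.*

(a) *Every sequence of tempering algorithms with $m_d\to\pi$ weakly satisfies*
$$
\liminf_{d\to\infty}\frac{V_d(h)}d\ge V_*(h),\qquad\liminf_{d\to\infty}W_d(h,\lceil cTd\rceil)\ge\frac{W_*(h,T)}{K(c)} .
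$$

(b) *For the 0.234 algorithm, $V_d(h)/d\to V_*(h)$ and $W_d(h,\lceil Td\rceil)\to W_*(h,T)$.*

So the 0.234 algorithm minimises the limiting asymptotic variance. In the limit, it is also at least as accurate as any competitor which is given two thirds as many iterations.

*Remark.* The limiting law of $\beta$ must be held fixed. In [14], the levels have equal weights and spacings $\ell(\beta)/\sqrt d$. The limiting generator is then $u\mapsto\ell\,(\ell\Phi u')'$, with $\Phi$ evaluated at $-\ell\sqrt I/2$. Its stationary density is $1/(Z_\ell\,\ell)$, where $Z_\ell=\int_Jd\beta/\ell$, and this depends on $\ell$. By Lemma 8(a), a function with $\int_Jh/\ell=0$ has asymptotic variance
$$
\frac2{Z_\ell}\int_J\Big(\int_\chi^\beta\frac h\ell\Big)^2\frac{d\beta}{\ell\,\Phi}.
$$
Take $h\neq0$ supported in a proper subinterval, with $\int h/\ell_*=0$, and decrease $\ell_*$ outside that subinterval. The outer integral is unchanged and $Z_\ell$ increases, so the variance decreases. Thus [14, Theorem 7] does not hold for unrestricted $\ell$ with equal weights.

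### 3.1. Proof of Theorem 11

We use Dirichlet forms, as Zanella, Bédard and Kendall [19] did for random-walk Metropolis. For $y\in[0,2]$, let
$$
O_d(\beta,\beta',y)=\int\min\{yf_{d,\beta},\,(2-y)f_{d,\beta'}\}.
$$

**Lemma 12.** *Let $\beta_d,\beta_d'\in J$ and $y_d\in[0,2]$. Suppose that $\beta_d\to\beta$, $y_d\to y$ and $\ell_d:=\sqrt d\,|\beta_d'-\beta_d|\to\ell\in[0,\infty]$. Write $O_d=O_d(\beta_d,\beta'_d,y_d)$. If $\ell<\infty$, then $\lim O_d\le2\Phi(-\ell\sqrt{I(\beta)}/2)$, with equality when $y=1$. If $\ell=\infty$, then $\ell_d^2O_d\to0$.*

*Proof.* Let $Z_d=\log(f_{d,\beta_d'}/f_{d,\beta_d})$, evaluated at a draw from $f_{d,\beta_d}$. Then $O_d=\mathbf E\min\{y_d,(2-y_d)e^{Z_d}\}$ and
$$
\log\mathbf Ee^{tZ_d}=\Lambda_d\big((1-t)\beta_d+t\beta_d'\big)-(1-t)\Lambda_d(\beta_d)-t\Lambda_d(\beta_d').
$$
If $\ell<\infty$, then by (T) this tends to $t(t-1)v/2$ for every real $t$, where $v=\ell^2I(\beta)$. So $Z_d$ converges in law to $N(-v/2,v)$. With $\phi=\Phi'$, it follows that
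$$
O_d\to\int\min\{y\phi(x),\,(2-y)\phi(x-\sqrt v)\}\,dx .
$$
This limit is concave in $y$ and symmetric about $y=1$, where it equals $2\Phi(-\sqrt v/2)$. If $\ell=\infty$, use instead $O_d\le\mathbf Ee^{Z_d/2}\le\exp(-\ell_d^2\min_JI/16)$, which holds for large $d$. ∎

Let $u\in C^1(J)$ and $\Gamma=\sigma_*^2(u')^2$. Lemma 12, applied along subsequences, gives numbers $\varepsilon_d\to0$ such that
$$
d\,(u(\beta')-u(\beta))^2\,O_d(\beta,\beta',y)\le\min\{\Gamma(\beta),\Gamma(\beta')\}+\varepsilon_d\qquad\text{for all }\beta,\beta',y.
$$
Write $F=m_d(\beta)Q_d(\beta,\beta')$ and $F'=m_d(\beta')Q_d(\beta',\beta)$. The updates of $x$ preserve the target and do not move $\beta$. Hence the Dirichlet form of $P_d$ at $u$ is
$$
\mathcal E_d(u)=\frac12\sum_{\beta,\beta'}(u(\beta')-u(\beta))^2\;\frac{F+F'}2\;O_d\Big(\beta,\beta',\frac{2F}{F+F'}\Big).
$$
Since $(F+F')\min\{\Gamma(\beta),\Gamma(\beta')\}\le F\,\Gamma(\beta)+F'\,\Gamma(\beta')$, we obtain
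$$
\limsup_{d\to\infty}d\,\mathcal E_d(u)\le\lim_{d\to\infty}\frac12\int\Gamma\,dm_d=\mathcal E_*(u).\tag{7}
$$

The spectral formula for the asymptotic variance [9] gives, in variational form,
$$
V_d(h)\ge2\{2\operatorname{Cov}_{m_d}(h,v)-\mathcal E_d(v)\}-\operatorname{Var}_{m_d}(h)
$$
for every function $v$ of $\beta$. Take $v=d\cdot u$, divide by $d$, apply (7), and optimise over $u\in C^1(J)$. This gives $\liminf V_d(h)/d\ge2\langle\bar h,A_*^{-1}\bar h\rangle=V_*(h)$.

For finite runs we need a discrete version of Lemma 6. Let $n\ge3$ and $\rho\in[-1,1]$. Put $\eta_1=\eta_n=1$, and $\eta_j=1-\rho$ for the other $j$. Then $\sum_j\rho^{|i-j|}\eta_j=1+\rho$ for each $i$, so Cauchy–Schwarz gives
$$
\varphi_n(\rho):=\frac1{n^2}\sum_{i,j=1}^n\rho^{|i-j|}\ge\frac{1+\rho}{2+(n-2)(1-\rho)}\ge\frac1{1+n(1-\rho)/2}-\frac1{n-2}.
$$
Integrate this against the spectral measure of $P_d$, and use (4) for the operator $1-P_d$. We get
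$$
W_d(h,n)\ge2\operatorname{Cov}_{m_d}(h,u)-\operatorname{Var}_{m_d}(u)-\frac n2\,\mathcal E_d(u)-\frac{\operatorname{Var}_{m_d}(h)}{n-2}.
$$
Take $n=\lceil cTd\rceil$, apply (7), and optimise over $u$. The lower limit is then at least $R_*(cT/2)$, which is at least $W_*(h,T)/K(c)$ by the first step of (5). This proves (a).

In (b), $\beta$ is itself a birth–death chain, and from now on $P_d$ denotes its kernel. Let $\Delta_i=\beta_{i-1}-\beta_i$. The conductance between $\beta_{i-1}$ and $\beta_i$ is
$$
\kappa_i=\tfrac12\int\min\{m_d(\beta_{i-1})f_{d,\beta_{i-1}},\,m_d(\beta_i)f_{d,\beta_i}\}.
$$
By Lemma 12, uniformly in $1\le i<k$,
$$
\frac1{d\kappa_i}=(1+o(1))\,\frac{2\Delta_i}{\sigma_*^2(\beta_i)\,\pi(\beta_i)} .
$$
For $i=k$, the same holds up to a bounded factor. Hence $\sum_i(d\kappa_i)^{-1}\delta_{\beta_i}$ converges weakly to $2\,d\beta/(\sigma_*^2\pi)$.

The step functions with values $h(\beta_i)$ converge to $h$ in $L^2(\pi)$. So Lemma 8 gives
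$$
\frac{V_d(h)}d=2\langle\bar h,[d(1-P_d)]^{-1}\bar h\rangle-O(1/d)\to V_*(h).
$$
It also shows that the spectral measure of $\bar h$ for $d(1-P_d)$ converges weakly to that for $A_*$. Finally, $0\le\varphi_n\le1$, and $\varphi_{\lceil Td\rceil}(1-\lambda/d)\to\varphi(T\lambda)$ locally uniformly in $\lambda$. Therefore $W_d(h,\lceil Td\rceil)\to W_*(h,T)$, which completes the proof.

## 4. Discussion

For stationary reversible processes, Theorems 1 and 2 give a complete account of what a larger diffusion coefficient guarantees about variances. By Theorem 2 and Lemma 5, a variance inequality which holds for all Langevin pairs on a single interval holds for all reversible pairs satisfying (1). Nothing is gained, therefore, by restricting to dimension one or by imposing the regularity and tail conditions of [14].

The nonreversible problem is not fully solved here. Theorem 4 shows that Theorem 1 does not extend with the same constants. It places the optimal run-length factor in $(3/2,\sqrt3\,]$ and the optimal equal-time constant between $K(1)$ and $\tilde K(1)$. We have not determined either value.

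Theorem 11 concerns functionals of the temperature, as does the diffusion limit in [14]. Its lower bound allows any reversible within-temperature dynamics, but we attain that bound only with exact within-temperature draws. Assumption (T) also excludes phase transitions at which $\Lambda_d''/d$ diverges.
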